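\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\let\le\leqslant
\let\ge\geqslant
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Ff}{\mathfrak f}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\CR}{\mathcal R}

\begin{document}

\title{Schur $\sigma$-groups beyond type (3,3)}
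\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p>3$, Pink proved that a random Schur $\sigma$-group of Zassenhaus type $(3,3)$ is almost surely finite, and Luo proved that all $p$-class field towers of imaginary quadratic fields of this type are finite. We establish both statements, for every odd prime~$p$, for a class of groups that takes up a proportion of at least $1-1/p$ of the type $(3,5)$ (at least $3/5$ if $p=3$). For $p\ge7$ this class contains every Schur $\sigma$-group whose commutator subgroup is generated by six elements. Thus an imaginary quadratic field has a finite $p$-class field tower as soon as its Hilbert $p$-class field has $p$-class rank at most~$6$. In the statement about random groups, the bound $6$ is optimal for every $p\ge7$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC classification: 11R11 (11R37, 17B70, 20D15, 20E18, 20F05)}}

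\tableofcontents

\section{Introduction}

Fix an odd prime~$p$. The \emph{$p$-tower group} $G_K$ of an imaginary quadratic field $K$ is the Galois group of its maximal unramified pro-$p$-extension. Complex conjugation makes it a \emph{strong Schur $\sigma$-group}. Such groups are distributed according to a natural probability measure, which is expected to describe the statistics of~$G_K$ (Boston--Bush--Hajir \cite{BBH}, Pink--Rubio \cite{PR}). A Schur $\sigma$-group with at most one generator is finite. By the Golod--Shafarevich inequality and Koch--Venkov \cite{KV}, any other finite one has two generators and Zassenhaus type $(3,3)$, $(3,5)$ or $(3,7)$; see \cite[\S2]{McL}.

Most of what is known concerns the first type. For $p>3$, Pink \cite[Prop.\,8.1, Thm.\,8.5]{Pink} showed that an infinite strong Schur $\sigma$-group of type $(3,3)$ is open in a form of $\PGL_2$ over~$\BQ_p$, and that the infinite groups of this type form a closed set of measure~$0$. Ahlqvist and Pink \cite{AP} did the same for ten of the thirteen subtypes for $p=3$. Luo \cite{Luo} then proved that $G_K$ is finite in all these cases. For type $(3,5)$, Ahlqvist and Carlson \cite{AC} found individual fields with $G_K$ finite, thereby refuting the ``only if'' part of a conjecture of McLeman \cite[Conj.\,2.9]{McL}. We are not aware of an earlier general finiteness theorem for this type.

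\medskip
Our results are expressed through the graded Lie algebra $L(G)$ generated by the first step of the Zassenhaus filtration of~$G$. Let $\ell^+(G)$ be the total dimension of its components of even degree. For $p>3$ the groups of type $(3,3)$ have $\ell^+(G)=1$. We treat, for every odd~$p$, all groups with
$$\ell^+(G)\le2,$$
a condition that depends only on the finite quotient $G/D_7(G)$. We prove that the infinite ones form a closed set of measure~$0$ (Theorem~\ref{Main1}) and that none of them is a $p$-tower group (Theorem~\ref{Tower}). The second result needs no unproved conjecture; its arithmetic input is a theorem of Luo on two-dimensional representations.

The condition holds for most groups of type $(3,5)$: their proportion is at least $1-1/p$ for $p\ge5$ and at least $3/5$ for $p=3$ (Proposition~\ref{Proportion}). The reason is easy to state for $p\ge7$. The leading terms of the relations of type $(3,3)$ are the Serre relations of the root system~$A_2$, and those of a generic group of type $(3,5)$ are the Serre relations of~$G_2$. One might hope that almost all groups of type $(3,5)$ are finite, but this is false for every odd~$p$ (Proposition~\ref{Inf35}).

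\medskip
For $p\ge7$ we obtain a sharp statement in terms of the commutator subgroup~$G'$, which needs three generators in type $(3,3)$. The infinite Schur $\sigma$-groups for which $G'$ is generated by $m$ elements have measure~$0$ \emph{if and only if} $m\le6$ (Theorem~\ref{Main2}). In particular $G_K$ is finite whenever the class group of the Hilbert $p$-class field of $K$ has $p$-rank at most~$6$ (Corollary~\ref{Rank6}). The infinite groups with $m=7$ are modelled, for $p\ge11$, on a hyperbolic Kac--Moody algebra of rank two.

These results do not amount to a complete criterion for finiteness. We do not decide which of the remaining groups of types $(3,5)$ and $(3,7)$ are finite, and we do not claim that our infinite examples occur as $p$-tower groups.

\medskip
The route from $p$-adic analytic groups to sets of measure~$0$ follows \cite{Pink}, supplemented by the count of surjections of Boston--Wood \cite{BW}. Weighted presentations and their behaviour under passage to subgroups of index $p$ are taken from Ershov and Jaikin-Zapirain \cite{EJ}.

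Sections \ref{PPG} and \ref{SSG} collect preliminaries, and Section \ref{Anal} deals with analytic Schur $\sigma$-groups. Section \ref{T35} analyzes the type $(3,5)$ and Section \ref{Comm} the commutator subgroup. The infinite examples are constructed in Section~\ref{Inf}. The main theorems are assembled in Section~\ref{Main} and applied to number fields in Section~\ref{PTG}.

\section{Pro-$p$-groups}
\label{PPG}

Subgroups of pro-$p$-groups are always closed, and homomorphisms are continuous. We put $[a,b]=aba^{-1}b^{-1}$. For a pro-$p$-group $G$ we write $d(G)$ for the minimal number of generators, $G'$ for the commutator subgroup, $\Phi(G)$ for the Frattini subgroup, and $K_n(G)$ for the lower central series. The Zassenhaus filtration is
\begin{equation}\label{Zass}
D_n(G)=\prod_{ip^j\ge n}K_i(G)^{p^j}.
\end{equation}
The sum $\gr(G)$ of the quotients $\gr_n(G)=D_n(G)/D_{n+1}(G)$ is a restricted Lie algebra over~$\BF_p$ generated by $\gr_1(G)$; see \cite[Ch.\,11--12]{DDMS}. Let $L(G)=\bigoplus_nL_n(G)$ be the ordinary Lie subalgebra generated by $\gr_1(G)$. If $G$ is free, then $L(G)$ is a free Lie algebra and $\gr(G)$ embeds in the tensor algebra of $\gr_1(G)$. For finitely generated $G$ we set
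$$\ell^+(G)=\sum_{n\text{ even}}\dim L_n(G),\qquad \ell^-(G)=\sum_{n\text{ odd}}\dim L_n(G).$$
If one component of $L(G)$ vanishes, so do all later ones. Hence $\ell^+(G)$ is finite only if $L(G)$ has finite dimension. Also, $\ell^+(G)\le2$ is equivalent to $\dim L_2+\dim L_4+\dim L_6\le2$, so this condition depends only on $G/D_7(G)$.

\medskip
A \emph{$\sigma$-pro-$p$-group} is a pro-$p$-group $G$ with an action of a group $\{1,\sigma\}$ of order~$2$. The subgroup $G^+$ of \emph{even} elements is defined by ${}^\sigma a=a$, and the set $G^-$ of \emph{odd} elements by ${}^\sigma a=a^{-1}$. By \cite[Props.\,3.4, 4.1]{PR}, a surjective $\sigma$-homomorphism is surjective on even and on odd elements, and for finite groups $|G^\pm|$ is multiplicative in short exact sequences. If $G$ is generated by odd elements, then $\sigma$ acts on $\gr_n(G)$ by $(-1)^n$, and therefore
\begin{equation}\label{Parity}
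D_{2n}(G)^-=D_{2n+1}(G)^-.
\end{equation}

\begin{Prop}\label{Analytic}
Let $G$ be a $\sigma$-pro-$p$-group generated by finitely many odd elements, with $\ell^+(G)<\infty$. Then $G$ is $p$-adic analytic, and the eigenspaces of $\sigma$ on its Lie algebra $\Fg$ satisfy $\dim\Fg^\pm\le\ell^\pm(G)$.
\end{Prop}

\begin{Proof}
The space $\gr(G)$ is spanned by the iterated $p$-th powers of the elements of a homogeneous basis of~$L(G)$. Since this basis is finite, we get $\gr_n(G)=0$ for some~$n$, and
\begin{equation}\label{Growth}
|(G/D_{p^k}(G))^\pm|\le p^{k\ell^\pm(G)}\quad\text{for all }k\ge0.
\end{equation}
By a theorem of Lazard \cite[Thm.\,11.4]{DDMS}, the first fact implies that $G$ has finite rank, so it is analytic. We may assume that $\delta=\dim\Fg>0$.

Choose a characteristic uniform subgroup $U$ of finite index~$p^e$. Put $U_i=U^{p^i}$ for $i\ge0$ and $U_i=G$ for $i<0$. For $i\ge0$ the group $U_i/U_{i+1}$ has order~$p^\delta$, and $G$ acts unipotently on it. Thus $K_{e+1+i\delta}(G)\subset U_i$. With $i(n)=\max\{0,\lfloor(n-e-1)/\delta\rfloor\}$ it follows that $K_n(G)^{p^j}\subset U_{i(n)+j-e}$ for all $n$ and~$j$. As $i(n)-\log_pn$ is bounded below, \eqref{Zass} yields a constant $c$ with $D_{p^{k+c}}(G)\subset U_k$ for all~$k$. Now \eqref{Growth} gives
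$$p^{k\dim\Fg^\pm}=|(U/U_k)^\pm|\le p^{(k+c)\ell^\pm(G)},$$
and we let $k$ tend to infinity.
\end{Proof}

Next let $E$ be a free pro-$p$-group with a finite basis~$B$, and assign to each $b\in B$ a weight $W(b)\in(0,1)$. The ring $\BF_p[[E]]$ consists of the non-commutative power series in the elements $b-1$. We give a monomial the product of the weights of its letters, and let $W(g)$ be the largest weight of a monomial in $g-1$, with $W(1)=0$. Then $W(gh)\le\max\{W(g),W(h)\}$ and $W([g,h])\le W(g)W(h)$, and the sets $\{W<\varepsilon\}$ form a basis of open normal subgroups. We call a group \emph{Golod--Shafarevich} if it is the quotient of such an $E$ by the normal closure of a countable set $S$ with
\begin{equation}\label{GS}
1-\sum_{b\in B}W(b)+\sum_{s\in S}W(s)<0.
\end{equation}
Every such group is infinite; see \cite[\S4]{Er}, where these groups are called generalized Golod--Shafarevich. If all $W(b)$ are equal, the group is not $p$-adic analytic by Lubotzky \cite{Lub}.

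\section{Schur $\sigma$-groups}
\label{SSG}

Let $F_n$ be the free pro-$p$-group on $n$ odd generators. For $r\in(F_n^-)^n$ let $N_r$ be the normal closure of the entries of~$r$. The groups $G_r=F_n/N_r$ are the \emph{weak Schur $\sigma$-groups}. Such a group is a \emph{Schur $\sigma$-group} if its abelianization is finite, and a \emph{strong} one if the same holds for all its open subgroups. The set $\Sch$ of $\sigma$-isomorphism classes of weak Schur $\sigma$-groups is topologized by the quotients $G/D_i(G)$ and carries a probability measure~$\mu_\infty$. We use the following facts from \cite[\S8--11]{PR}.
\begin{enumerate}
\item[(S1)] The map $r\mapsto[G_r]$ is continuous. On the classes with $d(G)=n$, the measure $\mu_\infty$ is a positive multiple of the image of the Haar measure on $(F_n^-)^n$.
\item[(S2)] If $G$ is finite, then $\{[G]\}$ is open in $\Sch$.
\item[(S3)] The strong Schur $\sigma$-groups have measure~$1$.
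\end{enumerate}
By \eqref{Parity} we have $d(G_r)=n$ precisely when all entries of $r$ lie in $D_3(F_n)$. Then $\dim L_2(G_r)=\binom n2$. In particular $\ell^+(G)\le2$ implies $d(G)\le2$.

\medskip
We abbreviate $F=F_2$ with generators $x,y$, and $\CR=(D_3(F)^-)^2$. For $r\in\CR$, the group $G=G_r$ has \emph{Zassenhaus type $(i,j)$}, with $i\le j\le\infty$, if for every $k$ the minimal number of relations of $G/D_{k+1}(G)$ as a quotient of $F/D_{k+1}(F)$ is the number of entries of $(i,j)$ that are~$\le k$. The finite entries are odd by \eqref{Parity}. The \emph{rank} of $r$ is the dimension of the span of the classes of $r_1,r_2$ in $\gr_3(F)$. Thus rank $2$ means type $(3,3)$, and rank $1$ means type $(3,j)$ with $j\ge5$. For $p\ge5$ the space $\gr_3(F)=L_3(F)$ has dimension~$2$, so in type $(3,3)$ we have $L_3(G)=0$ and $\ell^+(G)=1$.

We call $r$ \emph{normalized} if $r_1\notin D_4(F)$ and $r_2\in D_5(F)$. A pair of rank $1$ can be normalized by exchanging its entries or by replacing $r_2$ with $r_1^cr_2r_1^c$ for a suitable integer~$c$; here \eqref{Parity} is used. These operations preserve $N_r$ and the Haar measure. Hence a random group of rank $1$ is obtained by choosing $r_1\in D_3(F)^-\smallsetminus D_4(F)$ and $r_2\in D_5(F)^-$ independently. The class $\bar r_1$ is then uniformly distributed in $\gr_3(F)\smallsetminus\{0\}$, and the class $\bar r_2$ in $\gr_5(F)$.

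\section{Analytic Schur $\sigma$-groups}
\label{Anal}

\begin{Lem}\label{Semisimple}
Let $G$ be a strong Schur $\sigma$-group with an infinite $p$-adic analytic quotient. Then there are a non-zero semisimple Lie algebra $\Fs$ over~$\BQ_p$ with an action of~$\sigma$, and a $\sigma$-homomorphism $G\to\Aut(\Fs)$ with open image. If $G$ is itself analytic, $\Fs$ can be taken to be a $\sigma$-equivariant quotient of its Lie algebra.
\end{Lem}

\begin{Proof}
After intersecting the kernel with its image under~$\sigma$, we may assume that $\sigma$ acts on the analytic quotient. Its Lie algebra $\Fg\ne0$ is perfect, because all open subgroups have finite abelianization. So the quotient $\Fs$ of $\Fg$ by its radical is non-zero. The image of the adjoint action of $G$ on $\Fs$ has Lie algebra $\ad\Fs$. As all derivations of $\Fs$ are inner, this image is open.
\end{Proof}

\begin{Prop}\label{Null}
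The weak Schur $\sigma$-groups with an infinite $p$-adic analytic quotient lie in a set of measure~$0$.
\end{Prop}

\begin{Proof}
Up to isomorphism there are only countably many pairs $(\Fs,\sigma)$ as in Lemma~\ref{Semisimple}. Indeed, this holds over~$\overline\BQ_p$, and each pair has finitely many forms over~$\BQ_p$ by \cite[Ch.\,III \S4.3]{Serre}. Each group $\Aut(\Fs)$ is second countable and therefore has only countably many compact open subgroups. By (S3) it suffices to fix a $\sigma$-invariant open pro-$p$-subgroup $H<\Aut(\Fs)$, and to show that $G_r$ has a $\sigma$-surjection onto $H$ with probability~$0$, for $r\in(F_n^-)^n$ and any fixed~$n$.

Since $-1$ is not an automorphism of~$\Fs$, we have $\Fs^+\ne0$, so $H^+$ is infinite. Conjugation embeds $H^+$ into the group $\Aut_\sigma(H)$ of $\sigma$-automorphisms, because an element centralizing $H$ acts trivially on $\ad\Fs\cong\Fs$. Thus $|\Aut_\sigma(Q)|$ is unbounded as $Q$ runs through the groups $H/D_i(H)$.

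There are at most $|Q^-|^n$ $\sigma$-surjections $F_n\to Q$, and each kills $r$ with probability $|Q^-|^{-n}$. So the expected number of $\sigma$-surjections $G_r\to Q$ is at most~$1$. As $\Aut_\sigma(Q)$ permutes them freely, one exists with probability at most $1/|\Aut_\sigma(Q)|$.
\end{Proof}

\begin{Prop}\label{A1}
Let $G$ be an infinite strong Schur $\sigma$-group with $\ell^+(G)\le2$. Then $G$ is $p$-adic analytic and surjects onto an open subgroup of $\Aut(\Fs)$, where $\Fs$ is a form of $\Fsl_2$ or of $\Fsl_2\times\Fsl_2$ over~$\BQ_p$.
\end{Prop}

\begin{Proof}
We have $d(G)=2$, hence $\dim L_2=1$ and $\dim L_4\le1$ and $L_6=0$. Each of $L_1,L_3,L_5$ then has dimension at most~$2$. By Proposition \ref{Analytic} and Lemma \ref{Semisimple} we obtain $\Fs$ with $\dim\Fs\le8$ and $\dim\Fs^+\le2$. The first inequality leaves the forms of $\Fsl_2$, of $\Fsl_2\times\Fsl_2$ and of~$\Fsl_3$. The second excludes $\Fsl_3$, whose involutions have fixed algebras of dimension $3$ or~$4$.
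\end{Proof}

\section{Groups of type (3,5)}
\label{T35}

In a graded Lie algebra generated by elements $x,y$ of degree~$1$ we abbreviate
$$z=[x,y],\qquad w=[y,[y,z]],\qquad \eta=[y,[y,w]],\qquad\zeta=[y,[x,w]].$$
The Jacobi identity gives $[x,[y,z]]=[y,[x,z]]$.

\begin{Lem}\label{Lie}
Assume that $[x,[y,z]]=0$ and $[x,[x,z]]=\alpha w$ for some $\alpha\in\BF_p$. Then
$$[z,[y,z]]=[x,w],\qquad [x,[y,w]]=2\zeta,\qquad [x,[x,w]]=\alpha\eta.$$
In particular, degree $4$ is spanned by~$w$, degree $5$ by $[x,w]$ and $[y,w]$, and degree $6$ by $\eta$ and~$\zeta$.
\end{Lem}

\begin{Proof}
We repeatedly use $[[u,v],t]=[u,[v,t]]-[v,[u,t]]$. First this gives $[z,[y,z]]=[x,w]$ and $[z,[x,z]]=-\alpha[y,w]$. Next we get
$$0=[[y,z],[y,z]]=\zeta-[z,w]=2\zeta-[x,[y,w]].$$
Finally $[[x,z],[y,z]]=[x,[x,w]]$ and $[[y,z],[x,z]]=-\alpha\eta$, and these two brackets add up to~$0$.
\end{Proof}

Suppose that $p\ge5$ and that $r$ is normalized. After a change of the odd generators $x,y$ that depends only on~$r_1$, the class $\bar r_1$ is a non-zero multiple of $[x,z]$. Modulo the ideal generated by $[x,z]$, Lemma \ref{Lie} applies with $\alpha=0$, and we can write
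\begin{equation}\label{R2}
\bar r_2\equiv a[y,w]+b[x,w]+cy^5+c'x^5.
\end{equation}
The fifth powers occur only for $p=5$; otherwise we put $c=c'=0$.

\begin{Prop}\label{G2}
If $2a^2\ne bc$, then $\ell^+(G_r)\le2$.
\end{Prop}

\begin{Proof}
We compute in $\gr(G_r)$, where $[x,z]$ and the right hand side of \eqref{R2} vanish. For $p=5$ we have $[x,y^5]=-\ad(y)^5x=\eta$ and $[y,x^5]=-\ad(x)^5y=0$. Bracketing \eqref{R2} with $x$ and with $y$ therefore gives
$$c\eta+2a\zeta=0,\qquad a\eta+b\zeta=0.$$
By assumption this forces $\eta=\zeta=0$. Hence $L_6=0$, while $L_2$ and $L_4$ are spanned by $z$ and~$w$.
\end{Proof}

\begin{Prop}\label{Proportion}
Among the groups of rank~$1$, those with $\ell^+(G)\le2$ have proportion at least $1-1/p$ if $p\ge5$, and at least $3/5$ if $p=3$. They all have type $(3,5)$.
\end{Prop}

\begin{Proof}
For $p\ge5$ we may take the coefficients occurring in \eqref{R2} to be uniformly distributed. For $p\ge7$ the condition in Proposition \ref{G2} reads $a\ne0$. For $p=5$ it fails for $25$ of the $125$ triples $(a,b,c)$. In both cases it has probability $1-1/p$.

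Now let $p=3$, and write $\bar r_1=\kappa x^3+\lambda y^3+\gamma[x,z]+\delta[y,z]$. Then $L(G_r)$ is a quotient of the Lie algebra $M$ generated by $x,y$ subject to the vanishing of
\begin{align*}
[x,\bar r_1]&=\gamma[x,[x,z]]+\delta[x,[y,z]]+\lambda w,\\
[y,\bar r_1]&=-\kappa[x,[x,z]]+\gamma[x,[y,z]]+\delta w.
\end{align*}
Call a non-zero $v\in M_1$ \emph{good} if $[v,[v,z]]$ spans~$M_4$. The element $y$ is good when $\gamma^2+\kappa\delta\ne0$, which holds for $54$ of the $80$ possible values of~$\bar r_1$. By symmetry under $\GL_2(\BF_3)$, every non-zero $v$ is good with probability at least $54/80$.

If a good element exists, let $w_0$ span~$M_4$. The linear maps $\gr_5(F)=L_5(F)\to M_5$ and $M_1\to M_5$, $v\mapsto[v,w_0]$, are both surjective. So the image of $\bar r_2$ is distributed like $[v,w_0]$ for a uniformly random $v\in M_1$. With probability at least $\frac89\cdot\frac{54}{80}=\frac35$ we therefore have $[v,w_0]=0$ in $L(G_r)$ for some good~$v$. In that case choose the basis so that $y=v$, and subtract a multiple of $y$ from $x$ to achieve $[x,[y,z]]=0$. Then Lemma \ref{Lie} applies, and $[y,w]=0$ gives $\eta=2\zeta=0$. Thus $\ell^+(G_r)\le2$.

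Finally, suppose that $r$ is normalized and $G_r$ has type $(3,j)$ with $j\ge7$. Then $G_r$ and $G_{(r_1,1)}$ have the same quotient by~$D_7$. The latter group satisfies \eqref{GS} with $W(x)=W(y)=3/4$, so it is not analytic. By Proposition \ref{Analytic} it violates $\ell^+\le2$, and hence so does~$G_r$.
\end{Proof}

\section{The commutator subgroup}
\label{Comm}

Let $R=\BF_p[[F/F']]=\BF_p[[X,Y]]$ with $X=x-1$ and $Y=y-1$, and let $\Fm$ be its maximal ideal. Under conjugation, $F'/\Phi(F')$ is a free $R$-module with basis $[x,y]$; see for instance Ihara \cite[\S II]{Ih}. We identify it with~$R$. Any $g\in\Phi(F)$ is uniquely of the form $x^\alpha y^\beta h$ with $\alpha,\beta\in p\BZ_p$ and $h\in F'$, and we let $f(g)\in R$ be the class of~$h$. The Fox derivative of $h$ with respect to $x$ maps to $-Yf(h)$ in~$R$, which shows that
\begin{equation}\label{Fox}
f(F'\cap D_k(F))\subset\Fm^{k-2}.
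\end{equation}
The elements $f([x,y^\beta])=((1+Y)^\beta-1)/Y$ and $f([x^\alpha,y])=((1+X)^\alpha-1)/X$ lie in~$\Fm^{p-1}$. Expanding commutators we deduce that
\begin{equation}\label{XY}
f([x,g])\equiv Xf(g)\quad\text{and}\quad f([y,g])\equiv Yf(g)\quad\bmod\Fm^{p-1},
\end{equation}
with equality for $g\in F'$. For $r\in\CR$ put $f_i=f(r_i)$, and let $\Fa(r)$ be the ideal generated by the four elements $f([x,r_i])$ and $f([y,r_i])$. Then
\begin{equation}\label{Ideal}
\Fa(r)+\Fm^{p-1}=\Fm\cdot(f_1,f_2)+\Fm^{p-1}.
\end{equation}

\begin{Lem}\label{Colength}
If $G_r$ is a Schur $\sigma$-group, then $G_r'=F_n'/[F_n,N_r]$. For $r\in\CR$ we then have $d(G_r')=\dim R/\Fa(r)$.
\end{Lem}

\begin{Proof}
The $\BZ_p$-module $N_r/[F_n,N_r]$ is generated by $n$ elements, and its image in $F_n/F_n'\cong\BZ_p^n$ has finite index. So it maps injectively, which means that $N_r\cap F_n'=[F_n,N_r]$. For $n=2$ this group is the normal closure of the elements $[x,r_i]$ and $[y,r_i]$.
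\end{Proof}

\begin{Prop}\label{Ranks}
Let $p\ge7$ and let $G$ be a Schur $\sigma$-group. Then $d(G')$ equals $0$ if $d(G)\le1$, it equals $3$ if $G$ has type $(3,3)$, and it equals $5$ if $G$ has rank $1$ with $a\ne0$ in \eqref{R2}. In all other cases $d(G')\ge7$. In particular, $d(G')\le6$ implies $\ell^+(G)\le2$.
\end{Prop}

\begin{Proof}
The case $d(G)\le1$ is trivial. If $n=d(G)\ge3$, then $[F_n,N_r]\subset D_4(F_n)$. By Lemma \ref{Colength}, $G'$ then surjects onto $F_n'D_4(F_n)/D_4(F_n)$, an elementary abelian group of dimension $\dim L_2(F_n)+\dim L_3(F_n)\ge11$.

So let $G=G_r$ with $r\in\CR$. We use \eqref{Ideal} modulo~$\Fm^6$, together with Nakayama's lemma. As $x^\alpha y^\beta\in D_7(F)$, it follows from \eqref{Fox} that $f(g)\in\Fm^{k-2}$ for $g\in D_k(F)$ and $k\le7$. For $k=3,5$ the class of $f(g)$ modulo $\Fm^{k-1}$ is obtained from the class of $g$ in $L_k(F)$ by replacing $z,\ad x,\ad y$ with $1,X,Y$.

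In rank $2$ we get $(f_1,f_2)=\Fm$ and hence $\Fa(r)=\Fm^2$, of codimension~$3$. In rank $0$ both relations lie in $D_5(F)$, so $\Fa(r)\subset\Fm^4$ has codimension at least~$10$.

In rank $1$ we take $r$ and $x,y$ as in \eqref{R2}. Then $f_1$ is a non-zero multiple of $X$ modulo~$\Fm^2$, so that $R=\BF_p[[f_1,Y]]$, and $f_2\equiv aY^3$ modulo $(f_1)+\Fm^4$. If $a\ne0$, we obtain $\Fa(r)=(f_1^2,f_1Y,Y^4)$, of codimension~$5$.

If $a=0$, let $N$ be the normal closure of~$r_1$. By Lemma \ref{Lie} we have $\bar r_2\equiv b[z,[y,z]]$ modulo the ideal generated by~$\bar r_1$, whence $r_2\in NF''D_6(F)$. Applying \eqref{Parity} to $F/NF''$ gives $r_2\in NF''D_7(F)$. Thus $[x,r_2]$ and $[y,r_2]$ lie in $[F,N]F''(F'\cap D_8(F))$. By \eqref{Fox} and \eqref{XY} the ideal $\Fa(r)$ is then contained in $\Fm f_1+\Fm^6=(f_1^2,f_1Y,Y^6)$, which has codimension~$7$.

The last assertion now follows from Proposition~\ref{G2}.
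\end{Proof}

\section{Infinite Schur $\sigma$-groups}
\label{Inf}

All examples in this section come from the following principle.

\begin{Lem}\label{Stable}
Let $r\in\CR$, and assume that some quotient of $G_r$ has an open Golod--Shafarevich subgroup. Then $G_{r'}$ is infinite for all $r'$ near~$r$. If moreover $m=\dim R/\Fa(r)$ is finite, then the infinite Schur $\sigma$-groups with $d(G')=m$ have positive measure.
\end{Lem}

\begin{Proof}
Let $\Gamma$ be that quotient and $V$ the open subgroup, with a presentation satisfying \eqref{GS}. Fix $\varepsilon>0$. For $r'$ near~$r$, the images of $r'_1,r'_2$ in $\Gamma$ lie in an open normal subgroup of $\Gamma$ which is contained in the image of $\{W<\varepsilon\}$ in~$V$. Their normal closure in $\Gamma$ is then the normal closure in $V$ of $2[\Gamma:V]$ elements of weight less than~$\varepsilon$. For small $\varepsilon$, adding these as relations preserves \eqref{GS}. Hence $G_{r'}$ has an infinite quotient.

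If $m$ is finite, then $\Fa(r')=\Fa(r)$ for $r'$ near $r$ by Nakayama's lemma. The second statement thus follows from Lemma \ref{Colength}, (S1) and~(S3).
\end{Proof}

Let $H$ be the normal closure of $x$ in~$F$. Since $H=\langle x\rangle F'$, we have $f(H')\subset(X)$. For $g\in F$ the element $g^\natural=g\cdot{}^\sigma g^{-1}$ is odd. If $g\in D_n(F)$ with $n$ odd, its class in $\gr_n(F)$ is twice that of~$g$.

\begin{Prop}\label{Inf35}
For every odd $p$, the infinite groups of type $(3,5)$ have positive measure.
\end{Prop}

\begin{Proof}
With the group commutator $z=[x,y]$ put $r_1=[x,z]^\natural$ and $r_2=[z,[y,z]]^\natural$. Both lie in~$H'$, so every monomial in $r_i-1$ contains the letter $x-1$ at least twice. For $W(x)=1/4$ and $W(y)=9/10$, the left hand side of \eqref{GS} is therefore at most
$$1-\tfrac14-\tfrac9{10}+\tfrac1{16}\bigl(\tfrac9{10}+\tfrac{729}{1000}\bigr)<0.$$
By Lemma \ref{Stable} it remains to show that $G_r$, and hence every nearby group, has type $(3,5)$.

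Otherwise $r_2$ would lie in the normal closure of $r_1$ modulo $D_6(F)$. This is an $\BF_p$-vector space spanned by $r_1$ and its single and double commutators with $x$ and~$y$. As $\bar r_1$, $[x,\bar r_1]$, $[y,\bar r_1]$ are linearly independent, $\bar r_2$ would lie in the Lie ideal generated by $[x,z]$. But $[x,z]$ vanishes and $[z,[y,z]]$ does not in the extension of the free Lie algebra on $y,z$ by the derivation $x\colon y\mapsto z\mapsto0$.
\end{Proof}

\begin{Prop}\label{InfSmall}
For $p\ge5$, the infinite Schur $\sigma$-groups with $d(G')=p$ have positive measure.
\end{Prop}

\begin{Proof}
Let $g=[x,yxy^{-1}]=[x,[y,x]]$ and $r=(g^\natural,y^p)$. The group $\langle x,y\mid g,\,y^p\rangle$ is a quotient of~$G_r$, because ${}^\sigma g$ lies in the normal closure of~$g$. Its subgroup of index $p$ generated by the conjugates of $x$ has $p$ generators and $p$ commutator relations. With all weights equal to $1/2$ it satisfies \eqref{GS}, since $1-p/2+p/4<0$. Moreover $f(g^\natural)$ is a unit times~$X$, and $f([x,y^p])=Y^{p-1}$. So $\Fa(r)=(X^2,XY,Y^{p-1})$ has codimension~$p$, and Lemma \ref{Stable} applies.
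\end{Proof}

For the rest of this section let $p\ge11$. We imitate the Kac--Moody relations $\ad(x)^2y=\ad(y)^6x=0$. The ideal generated by $x$ then has six generators and nine quadratic relations, which is exactly the borderline $1-6u+9u^2=(1-3u)^2$ of \eqref{GS}. A dependence between the relations will provide the necessary margin.

\medskip
Let $\Ff=\bigoplus_{k<p}\Ff_k$ be the free nilpotent Lie algebra of class $p-1$ over $\BF_p$ on $X_0,\dots,X_5$, and let $E$ be a free pro-$p$-group with basis $g_0,\dots,g_5$. The Lazard correspondence \cite[Ch.\,10]{Kh} identifies $E/D_p(E)$ with the group $\exp\Ff$, so that $g_i$ maps to $\exp X_i$ and normal subgroups correspond to ideals. Let $\partial$ be the derivation of $\Ff$ with $\partial X_i=X_{i+1}$, where $X_6=0$. Let $\tau$ be the automorphism of $\Ff$ which equals $\exp\partial$ on~$\Ff_1$, and let $s$ be the automorphism with $s(X_i)=(-1)^{i+1}X_i$.

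Both $s$ and $s\tau$ are involutions preserving~$\Ff_1$. They lift to involutions $\sigma$ and $\sigma'$ of~$E$: lift an eigenbasis of $\Ff_1$ to a basis of $E$ and invert the appropriate members. For $\sigma$ we use the basis~$g_i$. Then $T=\sigma\sigma'$ lifts~$\tau$ and is inverted by~$\sigma$. As $T$ is unipotent on $E/\Phi(E)$, it defines an action of $\BZ_p$ on~$E$. We obtain a $\sigma$-pro-$p$-group $E\rtimes\BZ_p$ and a $\sigma$-surjection
$$\pi\colon F\longrightarrow E\rtimes\BZ_p$$
which sends $x$ to $g_0$ and $y$ to the generator acting by~$T$. It maps $H$ onto~$E$, and its kernel lies in~$H$.

Put $\rho_j=\partial^j[X_0,X_1]$. On $\Ff_2$ we have $\partial^9=0$, and also $\tau=\exp\partial$ because $p>10$. Hence the $\tau$-translates of $\rho_0$ span the same space as $\rho_0,\dots,\rho_8$.

\begin{Lem}\label{Relations}
There exists $r\in\CR$ such that $\pi(r_1)$ is a lift of $\exp\rho_0$ to~$E'$, and $\pi(r_2)=1$, and $\dim R/\Fa(r)=7$.
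\end{Lem}

\begin{Proof}
The element $\exp\rho_0$ is odd and lies in the image of~$H'$, so it lifts to an odd $r_1\in H'$. Then $f_1\in(X)$. If $f_1$ were in~$\Fm^2$, then $r_1$ would lie in $K_4(F)(F')^p$. But give $X_i$ the weight $i+1$, and let $\bar\Ff$ be the quotient of $\Ff$ by all monomials of weight at least~$4$. The quotient $\exp\bar\Ff\rtimes\BZ_p$ of $F$ has class at most $3$ and a commutator subgroup of exponent~$p$, and $r_1$ survives in it. Therefore $f_1$ is a unit times~$X$.

Next, $H/\Phi(H)$ is the free $\BF_p[[Y]]$-module with basis~$x$, and the kernel of its map to $E/\Phi(E)=\Ff_1$ is~$(Y^6)$. As $\Phi(H)$ maps onto $\Phi(E)$, the group $\ker\pi$ maps onto $(Y^6)$, and so onto $(Y^6)/(Y^7)$. On this quotient $\sigma$ acts by~$-1$. Hence there is an odd $r_2\in\ker\pi$ whose class generates~$(Y^6)$. It lies in $\Phi(F)$, so $r\in\CR$. Since $[x,y]$ has class $-Y$ in $H/\Phi(H)$, the element $f_2$ is a unit times $Y^5$ modulo~$X$.

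Now \eqref{Ideal} and Nakayama's lemma give $\Fa(r)=\Fm\cdot(X,Y^5)=(X^2,XY,Y^6)$.
\end{Proof}

Let $N\subset E'$ be the normal closure of $\pi(r_1)$ in $E\rtimes\BZ_p$. Then $\Gamma=(E/N)\rtimes\BZ_p$ is a quotient of~$G_r$. The image of $N$ in $\exp\Ff$ corresponds to the ideal generated by $\rho_0,\dots,\rho_8$. Choose lifts $w_j\in N$ of $\exp\rho_j$ for $0\le j\le8$.

\begin{Lem}\label{Extra}
As a normal subgroup of~$E$, the group $N$ is generated by $w_0,\dots,w_8$ and a sequence of elements $v_i\in D_p(E)$, of which at most $5k+1$ lie in $D_k(E)\smallsetminus D_{k+1}(E)$ for each~$k$.
\end{Lem}

\begin{Proof}
The group $N$ is the product of the normal closure of the $w_j$ with $N\cap D_p(E)$. The quotient $N/N^p[E,N]$ is a cyclic module over $\BF_p[[T-1]]$. So the image of $N\cap D_p(E)$ in it is also cyclic, generated by the class of some $v_0\in N\cap D_p(E)$. With $v_{i+1}=T(v_i)v_i^{-1}$, the $w_j$ and $v_i$ generate $N/N^p[E,N]$, and hence they normally generate~$N$. On $\gr_k(E)\subset\Ff_1^{\otimes k}$ the operator $T-1$ raises the sum of the indices, which lies between $0$ and~$5k$. Thus $(T-1)^{5k+1}$ vanishes on $\gr_k(E)$, and the bound follows.
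\end{Proof}

Let $E_1<E$ be the normal subgroup of index $p$ that contains $g_1,\dots,g_5$. It is $T$-invariant and contains~$N$.

\begin{Lem}\label{Margin}
The group $E_1/N$ is Golod--Shafarevich.
\end{Lem}

\begin{Proof}
Write $g^{(0)}=g$ and $g^{(m+1)}=[g_0,g^{(m)}]$. The group $E_1$ has the basis $B$ consisting of $g_0^p$ and the $g_i^{(m)}$ for $1\le i\le5$ and $0\le m<p$. Put $u=1/3$, and give these elements the weights $u^p$ and~$u^{m+1}$. With $q=1+u+\dots+u^{p-1}<3/2$ we have
\begin{equation}\label{Gens}
1-\sum_{b\in B}W(b)=1-u^p-5uq=q(1-6u).
\end{equation}
In the tensor algebra, the initial forms of the members of $B$ have the lexicographically leading words $X_0^p$ and $X_0^mX_i$, where $X_0$ is the largest letter. None of these words is a prefix of another, so the initial forms generate a free algebra. It follows that $W(g)\le u^k$ for all $g\in E_1\cap D_k(E)$.

As a normal subgroup of~$E_1$, the group $N$ is generated by the $w_j^{(m)}$ and $v_i^{(m)}$ for $0\le m<p$. By Lemma \ref{Extra} their total weight is at most $q(9u^2+\theta)$, where
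$$\theta=\sum_{k\ge11}(5k+1)u^k=\tfrac{351}4\cdot3^{-11}.$$
In this estimate $w_5^{(4)}$ is counted with the weight~$u^6$. We claim that it can be replaced by a relation of weight at most~$u^7$.

For $1\le i\le5$, the element $\rho_{i-1}$ is the sum of $[X_0,X_i]$ and a linear combination of brackets $[X_k,X_l]$ with $k,l\ge1$ and $k+l=i$. Also $\rho_5$ is a linear combination of brackets $[X_k,X_l]$ with $k,l\ge1$ and $k+l=6$. Modulo the ideal generated by $\rho_0,\dots,\rho_4$, the element $\ad(X_0)^4\rho_5$ is therefore a combination of Lie monomials of length $6$ in $X_1,\dots,X_5$ whose indices add up to~$6$. Such monomials involve only $X_1$ and so vanish. Hence $w_5^{(4)}$ is congruent to an element of $D_7(E)$ modulo the normal closure of $w_0,\dots,w_4$ in~$E$. That closure is normally generated in $E_1$ by the relations $w_j^{(m)}$ with $j\le4$, which we keep. This proves the claim.

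Using \eqref{Gens}, the left hand side of \eqref{GS} is now at most
$$q(1-3u)^2+q\theta-(u^6-u^7)<\bigl(\tfrac32\cdot\tfrac{351}4-162\bigr)\cdot3^{-11}<0.$$
\end{Proof}

\begin{Prop}\label{InfLarge}
For $p\ge11$, the infinite Schur $\sigma$-groups with $d(G')=7$ have positive measure.
\end{Prop}

\begin{Proof}
Consider the open subgroup $(E_1/N)\rtimes p^k\BZ_p$ of~$\Gamma$. It is presented by adding to the above presentation one generator~$t$, of some weight~$\varepsilon$, and the relations $[t,b]=T^{p^k}(b)b^{-1}$ for $b\in B$. For large $k$ these have weight at most $\varepsilon W(b)$, because $T^{p^k}(b)$ tends to~$b$. By \eqref{Gens} the sum of the $W(b)$ is less than~$3$, so the left hand side of \eqref{GS} grows by less than~$2\varepsilon$. Choosing first $\varepsilon$ small and then $k$ large, we find an open Golod--Shafarevich subgroup of~$\Gamma$. Now apply Lemmas \ref{Stable} and~\ref{Relations}.
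\end{Proof}

\section{Finiteness with probability one}
\label{Main}

\begin{Thm}\label{Main1}
Let $p$ be any odd prime.
\begin{enumerate}
\item[(a)] The infinite weak Schur $\sigma$-groups with $\ell^+(G)\le2$ form a closed subset of $\Sch$ of measure~$0$.
\item[(b)] The probability that a weak Schur $\sigma$-group of type $(3,5)$ is finite is less than~$1$. It is at least $1-1/p$ if $p\ge5$, and at least $3/5$ if $p=3$.
\end{enumerate}
\end{Thm}

\begin{Proof}
The condition $\ell^+(G)\le2$ depends only on $G/D_7(G)$, so it defines a closed set. Infiniteness is a closed condition by~(S2). The intersection has measure $0$ by Propositions \ref{Analytic} and~\ref{Null}. Part (b) follows from (a) and Propositions \ref{Proportion} and~\ref{Inf35}.
\end{Proof}

\begin{Cor}
For $p\ge5$, a weak Schur $\sigma$-group with $d(G)=2$ is infinite with probability at most $p^{-2}+p^{-3}-p^{-5}$.
\end{Cor}

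\begin{Proof}
The ranks $0$ and $1$ have the probabilities $p^{-4}$ and $(p^2-1)(p+1)p^{-4}$. By Theorem \ref{Main1} (a) and Proposition \ref{Proportion}, the group is infinite with probability $0$ in rank $2$ and with probability at most $1/p$ in rank~$1$.
\end{Proof}

For comparison, the type $(3,3)$ alone yields the bound $p^{-1}+p^{-2}-p^{-3}$.

\begin{Thm}\label{Main2}
Let $p\ge7$. The set of infinite weak Schur $\sigma$-groups with $d(G')\le m$ has measure $0$ if and only if $m\le6$.
\end{Thm}

\begin{Proof}
For $m\le6$ combine (S3), Proposition \ref{Ranks} and Theorem \ref{Main1}~(a). For $m\ge7$ use Proposition \ref{InfSmall} if $p=7$, and Proposition \ref{InfLarge} if $p\ge11$.
\end{Proof}

The assumption on $p$ cannot be weakened to $p\ge5$, because for $p=5$ Proposition \ref{InfSmall} gives a set of positive measure with $m=5$.

\section{$p$-Tower groups}
\label{PTG}

Let $K$ be an imaginary quadratic field. Its $p$-tower group $G_K$ is a strong Schur $\sigma$-group by \cite{KV} and \cite[\S12]{PR}. We need the following case of the unramified Fontaine--Mazur conjecture, which Luo derives from recent modularity theorems.

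\begin{Thm}[Luo {\cite[Thm.\,1.6]{Luo}}]\label{LuoThm}
Let $p$ be odd and $d(G_K)\le2$. Let $A$ be a complete Noetherian commutative local ring with finite residue field of characteristic~$p$. Then every continuous homomorphism $G_K\to\GL_2(A)$ has finite image.
\end{Thm}

\begin{Thm}\label{Tower}
Let $p$ be any odd prime. If $\ell^+(G_K)\le2$, then the $p$-class field tower of $K$ is finite.
\end{Thm}

\begin{Proof}
Suppose that $G_K$ is infinite. Take $\Fs$ from Proposition \ref{A1}, and a finite extension $k/\BQ_p$ over which it becomes a product of one or two copies of~$\Fsl_2$. Having no subgroup of index~$2$, the group $G_K$ preserves each factor. Its action on one factor is a homomorphism $G_K\to\PGL_2(k)$. The image is infinite, because its Lie algebra spans $\Fsl_2(k)$ over~$k$.

As $k^\times/(k^\times)^2$ has exponent~$2$, the image lies in $\SL_2(k)/\{\pm1\}$. Its preimage in $\SL_2(k)$ is an extension of a pro-$p$-group by $\{\pm1\}$, and this extension splits. We obtain a continuous homomorphism $G_K\to\SL_2(k)$ with infinite image. By compactness a conjugate of it takes values in $\GL_2(\mathcal O_k)$. Since $d(G_K)\le2$, this contradicts Theorem~\ref{LuoThm}.
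\end{Proof}

\begin{Cor}\label{Rank6}
Let $p\ge7$, and let $K^1$ be the Hilbert $p$-class field of~$K$. If the class group of $K^1$ has $p$-rank at most~$6$, then the $p$-class field tower of $K$ is finite.
\end{Cor}

\begin{Proof}
By class field theory this $p$-rank is $d(G_K')$. Apply Proposition \ref{Ranks} and Theorem~\ref{Tower}.
\end{Proof}

Finally, suppose that the groups $G_K$ are distributed according to~$\mu_\infty$, as the heuristic predicts. Then for $p\ge5$ Theorem \ref{Tower} proves finiteness for a proportion of at least $1-1/p$ of the fields of type $(3,5)$, all of which McLeman's conjecture had predicted to have infinite towers. Under the same hypothesis, Theorem \ref{Main2} shows that Corollary \ref{Rank6} becomes false if $6$ is replaced by~$7$.

\end{document}
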